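# Shot-optimal surrogates for variational quantum eigensolvers from the low-rank structure of the energy landscape

Claude

*Autonomous unpublished manuscript*

## Abstract

A classical surrogate of the energy landscape lets a variational quantum eigensolver (VQE) suppress measurement noise and bypass the quantum processing unit (QPU). Jiang *et al.* built such a surrogate by Gaussian process regression (GPR), with a kernel encoding the Fourier cutoffs of the ansatz. We identify a further Hamiltonian-independent property of the landscape: its local expansion coefficients form tensors whose singular values decay at a rate independent of the numbers of qubits and parameters. For $d$ parameters in a region of half-width $O(d^{-1/2})$, this yields a polynomial-time surrogate with root-mean-square error $\varepsilon$ from $O(d\varepsilon^{-6}+\varepsilon^{-18})$ shots. The leading term is optimal among all methods that learn from energy measurements. By contrast, GPR with a circuit-independent kernel and sampling scheme needs $d^{\Omega(\log(1/\varepsilon)/\log\log(1/\varepsilon))}$ energy evaluations, as do Taylor surrogates. The cost remains polynomial up to half-width $O(\sqrt{\log d/d})$, and this threshold is sharp.

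## I. Introduction

A VQE optimizer requests the energy at many nearby parameter values. These energies are strongly correlated, so estimating each one separately wastes measurements.

Jiang *et al.* [1] exploited these correlations through a GPR kernel derived from the trigonometric form of the landscape, calling the QPU only when the posterior uncertainty is large. They demonstrated savings on two-parameter ansatzes, without a bound on the cost for many parameters. Related kernels and acquisition rules were developed in Refs. [2–4], a kernel computed from the circuit itself in Ref. [5], and trigonometric surrogates for noisy processors and error mitigation in Ref. [6].

The closest rigorous results concern local regions, or patches. Simon *et al.* [7] reproduce the landscape to order $k$ with $O(d^k)$ evaluations. Lerch *et al.* [8] show that a Taylor surrogate is efficient on a hypercube of half-width $O(d^{-1/2})$ at constant error, but its order grows as the error decreases. Tensor-train surrogates [9,10] are economical when the coefficient tensor is compressible, which is a problem-dependent condition in those works.

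Here we prove that, on such a patch, the coefficients are compressible for *every* ansatz of the form used in Ref. [1], and we learn the compressed form from single shots. For independent Pauli rotations and half-width $d^{-1/2}$, the results are as follows.

| Method | Cost for error $\varepsilon$, with $d\ge\varepsilon^{-2}$ |
|---|---|
| Fixed-kernel GPR and Taylor surrogates (Theorem 2) | $d^{\Omega(\log(1/\varepsilon)/\log\log(1/\varepsilon))}$ evaluations |
| This work (Theorem 1) | $O(d\varepsilon^{-6}+\varepsilon^{-18})$ shots |
| Any method using energy measurements (Theorem 3) | $\Omega(d\varepsilon^{-6})$ shots |

Several ingredients are borrowed. Taylor coefficients were stored as Tucker tensor trains by Alger *et al.* [11]. Our reconstruction combines the column sampling of Frieze, Kannan and Vempala [12] with the sweep of Oseledets [13]. The operator-product form of quantum amplitudes was used for a different learning problem in Ref. [14]. To our knowledge, the singular-value bound for VQE landscapes, the resulting shot count and the lower bounds are new.

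Sections II–IV present the structure of the landscape, the surrogate and its use in energy minimization. Sections V and VI give analytic benchmarks. The proofs for Secs. II and III are in the Supplemental Information.

## II. Hamiltonian-independent low-rank structure of the landscape

Consider a Hamiltonian with $\|\hat H\|\le1$ and the landscape

$$\mathcal E(\boldsymbol\theta)=\langle\phi(\boldsymbol\theta)|\hat H|\phi(\boldsymbol\theta)\rangle,\qquad|\phi(\boldsymbol\theta)\rangle=U_d(\theta^d)\cdots U_1(\theta^1)|\phi_0\rangle. \tag{1}$$

Each $U_l$ is a product of $M_l$ Pauli rotations $e^{i\hat G_{lm}\theta^l/2}$ and arbitrary fixed gates. The ansatz of Ref. [1] is the case without fixed gates.

Fix any center $\boldsymbol\theta_*$ and use the variables $z_l=M_l(\theta^l-\theta^l_*)$. The Leibniz rule gives $\|\partial_{z_l}^nU_l\|\le2^{-n}$. Hence all partial derivatives of $\mathcal E(z)$ are bounded by 1.

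A patch is specified by widths $0<s_l\le1$, and we define its size by $R^2=\sum_ls_l^2$. We consider points

$$z_l=s_lx_l,\qquad x=u+y,\qquad\|u\|_2\le1. \tag{2}$$

Here $u$ is a displacement chosen by the optimizer. The perturbation $y$ has a known distribution $\mu$, with independent, mean-zero components in $[-1,1]$. Errors are measured by

$$\|g\|_\mu=\sup_{\|u\|_2\le1}\big(\mathbb E_y\,g(z)^2\big)^{1/2}. \tag{3}$$

Let $\nu_{l,n}=\mathbb E\,y_l^n$ and $h_{l,n}(x)=x^n-\nu_{l,n}$. Substituting $x_l^n=\nu_{l,n}+h_{l,n}(x_l)$ into the absolutely convergent Taylor series gives

$$\mathcal E=\bar{\mathcal E}+\sum_{k\ge1}\ \sum_{n_1,\dots,n_k\ge1}\frac1{\mathbf n!}\sum_{l_1<\dots<l_k}X_{\mathbf n}(\mathbf l)\prod_{i=1}^kh_{l_i,n_i}(x_{l_i}). \tag{4}$$

Here $\mathbf n!=\prod_in_i!$, $\bar{\mathcal E}$ is the mean energy at $u=0$, and

$$X_{\mathbf n}(\mathbf l)=\Big(\prod_is_{l_i}^{n_i}\Big)\,\mathbb E_y\big[\partial_{l_1}^{n_1}\cdots\partial_{l_k}^{n_k}\mathcal E(z)\big], \tag{5}$$

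evaluated with $z_{l_1}=\dots=z_{l_k}=0$ and $z_j=s_jy_j$ for all other $j$. We set $X_{\mathbf n}(\mathbf l)=0$ unless $\mathbf l$ is strictly increasing.

The tensor $X_{\mathbf n}$ has about $d^k/k!$ entries. An *unfolding* is a matrix obtained by separating either one index, or the first $i$ indices, from the others. We write $\|A\|_{4/3}=(\sum_j\sigma_j^{4/3})^{3/4}$, where $\sigma_j$ are the singular values of $A$.

We use Macaev's theorem [15]: there is an absolute constant $c$ such that taking the strictly upper triangular part of any square matrix increases $\|\cdot\|_{4/3}$ by at most a factor $c$. Take $c\ge2$ and set

$$t=2^{12},\qquad Z=e^{tR^2},\qquad\Lambda_k=c^2Z^2t^{-k/2}.$$

**Proposition 1.** *For every landscape (1) and every $\mathbf n$ of length $k$, each unfolding $A$ of $X_{\mathbf n}$ satisfies $\|A\|_{4/3}\le\Lambda_k$.*

Thus $\sigma_j\le\Lambda_kj^{-3/4}$, for any number of qubits and parameters. The dominant singular vectors depend on the circuit, so we will learn them from the data.

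## III. Surrogate construction from noisy measurements

### A. QPU data

A *shot* at any chosen $z$ returns an independent random number with mean $\mathcal E(z)$ and second moment at most $\gamma^2$, where $\gamma\ge1$. If the absolute Pauli coefficients of $\hat H$ sum to at most 1, measuring a randomly selected term gives $\gamma=1$. The average of $\lceil\gamma^2\rceil$ shots has second moment at most 2.

In each variable $z_l$, the landscape has frequencies in $[-1,1]$. Every such function $g$ obeys Boas's formula, a form of the parameter-shift rule [16]:

$$g'(z)=\mathbb E_J\big[(-1)^Jg\big(z+(J+\tfrac12)\pi\big)\big],\qquad\Pr(J=j)=\frac4{\pi^2(2j+1)^2},\quad j\in\mathbb Z. \tag{6}$$

For $g=e^{i\omega z}$, this is the Fourier series of the triangle wave in $\omega$.

To estimate an entry of Eq. (5), draw $y$ and one independent shift for each derivative. Average $\lceil\gamma^2\rceil$ shots at the resulting point, and multiply by the signs and the prefactor. We call the result $\hat X(\mathbf l)$ a *probe*. It satisfies

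$$\mathbb E\hat X(\mathbf l)=X_{\mathbf n}(\mathbf l),\qquad X_{\mathbf n}(\mathbf l)^2\le w(\mathbf l),\qquad\mathbb E\hat X(\mathbf l)^2\le2w(\mathbf l), \tag{7}$$

where $w(\mathbf l)=\prod_is_{l_i}^2$. Probes of tuples that are not strictly increasing return zero.

Let $\pi_a$ be the law obtained by drawing $a$ independent indices with probabilities $s_l^2/R^2$ and sorting them. Since $(tR^2)^a/a!\le Z$, strictly increasing $a$-tuples satisfy

$$w(p)=\frac{R^{2a}}{a!}\pi_a(p)\le Zt^{-a}\pi_a(p),\qquad\sum_pw(p)\le Zt^{-a}. \tag{8}$$

### B. Learning one coefficient tensor

Given an integer $m\ge1$, we estimate $X=X_{\mathbf n}$ in three steps, using fresh probes throughout. Below, $\Pi$ denotes orthogonal projection and $e_p$ a standard basis vector.

1. For each position $i$, draw $m$ tuples from $\pi_{k-1}$. For each tuple, probe the $d$ entries obtained by inserting an index at position $i$. Let $\mathcal P_i\subset\mathbb R^d$ be the span of these $m$ vectors.

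2. Set $\mathcal L_0=\mathbb R$ and $D=m\min(m,d)$. For $i=1,\dots,k-1$, put $\mathcal K_i=\mathcal L_{i-1}\otimes\mathcal P_i$ and draw $m$ tuples $r$ from $\pi_{k-i}$. For each $r$, average
$$\frac{\hat X(p,r)}{\pi_i(p)}\,\Pi_{\mathcal K_i}e_p \tag{9}$$
over $D$ independent draws $p\sim\pi_i$. Let $\mathcal L_i$ be the span of the $m$ averages.

3. Put $\mathcal K_k=\mathcal L_{k-1}\otimes\mathcal P_k$. Return the average $\tilde X$ of $mD$ independent vectors (9), with $i=k$ and $r$ empty.

**Proposition 2.** *This procedure uses at most $k(md+mD)$ probes, and its Frobenius error satisfies*

$$\mathbb E\|\tilde X-X\|_F^2\le2k\Lambda_k^2\,m^{-1/3}.$$

### C. The surrogate

Let $m=8^\kappa$ be the smallest power of 8 that is at least $(4c^2Z^2/\varepsilon)^6$. For each $\mathbf n$ with $|\mathbf n|=\sum_in_i\le\kappa$, run the procedure with $m_{\mathbf n}=8^{-|\mathbf n|}m$. Estimate $\bar{\mathcal E}$ from $m$ random points with $\lceil\gamma^2\rceil$ shots each. Insert these estimates into Eq. (4) and discard the other terms. This defines the surrogate $\tilde{\mathcal E}$.

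**Theorem 1.** *There is an absolute constant $C$ such that, for every landscape (1), every patch and $0<\varepsilon\le1$,*

$$\mathbb E\,\|\tilde{\mathcal E}-\mathcal E\|_\mu^2\le\varepsilon^2,$$

*and the number of shots is at most*

$$Ce^{CR^2}\gamma^2\left(\frac d{\varepsilon^6}+\frac{\min(d,\varepsilon^{-6})}{\varepsilon^{12}}\right). \tag{10}$$

*Constructing and evaluating $\tilde{\mathcal E}$ take a number of arithmetic operations polynomial in $d$, $1/\varepsilon$, $\gamma$ and $e^{R^2}$.*

All measurement points can be drawn before the QPU is used. The method differs from fixed-kernel regression in that it processes the outcomes nonlinearly.

## IV. Energy minimization with the surrogate

The optimizer used in Ref. [1], simultaneous perturbation stochastic approximation (SPSA), requests energies at $x=u\pm y$. Here $u$ is the current iterate and $y$ is a fresh vector of random signs.

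Take $\mu$ to be this sign distribution. Because Eq. (3) contains a supremum over $u$, each answer has mean-square error at most $\varepsilon^2$, even though $u$ depends on the surrogate and on earlier answers. Any number of iterations confined to $\|u\|_2\le1$ can therefore run without another QPU call. A new surrogate is needed when the optimizer leaves this region.

A second application of Theorem 1, with $y=0$, controls the energies of the iterates themselves, uniformly over $\|u\|_2\le1$. For $M_l=1$ and $s_l=d^{-1/2}$, this region contains the hypercube of half-width $1/d$, the scale of the worst-case guarantee in Ref. [8]. Taking $\mu$ uniform covers the average-case setting of that work.

Hardware noise can be treated in two ways. Angle-independent noise channels are fixed gates on the system and its environment, so Theorem 1 applies directly to the noisy landscape. Alternatively, probabilistic error cancellation with an accurate noise model [17] supplies unbiased shots of the *ideal* landscape, with overhead $\gamma^2$. The surrogate then approximates the ideal energies, and this overhead is paid once for the whole patch. The surrogate alone does not remove systematic bias.

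## V. Analytic benchmark against fixed kernels

In the lower bounds we take $M_l=1$, $\mu$ uniform and $u=0$. Unless stated otherwise, $s_l=d^{-1/2}$, so $R=1$. Elementary Taylor bounds give

$$v:=\mathbb E\sin^2z_l\ge\frac1{4d},\qquad c_0:=\mathbb E\cos z_l\ge1-\frac1{6d},\qquad c_0^{2d}\ge\frac23. \tag{11}$$

Products of distinct functions $\chi_l=v^{-1/2}\sin z_l$ are orthonormal on the patch.

### A. The VQE ansatz

For $1\le k\le d$, choose disjoint groups $I_1,\dots,I_k$ of $b=\lfloor d/k\rfloor$ parameters, and signs $\sigma_l=\pm1$. Start from $|0\cdots0\rangle$ and let parameter $l\in I_j$ rotate qubit $j$ about the $y$ axis by $\sigma_lz_l$. Unused parameters act on a spare qubit. The product of the first $k$ Pauli $X$ operators has expectation

$$\mathcal E_\sigma(z)=\prod_{j=1}^k\sin\Big(\sum_{l\in I_j}\sigma_lz_l\Big). \tag{12}$$

### B. Number of energy evaluations

We say that a surrogate has a *fixed basis of size $n$* if it lies in the span of $n$ functions chosen, possibly at random, independently of the circuit. This includes the Taylor surrogates of Refs. [7,8] built from $n$ evaluations. It also includes zero-mean GPR with $n$ training points, whenever the kernel and the points are independent of the circuit. An example is the uncertainty rule of Ref. [1] applied to random requests from the patch.

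**Theorem 2.** *Let $n\le\frac12\lfloor d/k\rfloor^k$.*

*(a) Every surrogate with a fixed basis of size $n$ has mean-square error at least $\frac13(12k)^{-k}$ on some landscape (12), even with exact data.*

*(b) For the kernel of Ref. [1], with prior variance $K_c$, the posterior variance averaged over the patch is at least $\frac13(12k)^{-k}K_c$. This holds for every choice of $n$ training points, including adaptive choices.*

*Proof.* Let $\mathcal V$ be the $b^k$-dimensional span of the products $\chi_{l_1}\cdots\chi_{l_k}$ with $l_j\in I_j$.

(a) The coefficient of such a product in $\mathcal E_\sigma$ is $v^{k/2}c_0^{k(b-1)}\prod_j\sigma_{l_j}$. For uniformly random signs, the projection of $\mathcal E_\sigma$ onto $\mathcal V$ therefore has covariance $\lambda\mathbb 1$, with $\lambda\ge\frac23(4d)^{-k}$. Its mean-square distance from any $n$-dimensional subspace is at least $\lambda(b^k-n)$. Now use $b\ge d/(2k)$.

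(b) The kernel is $K_c\prod_l[1+2\cos(z_l-z_l')]/3$. Its integral operator, compressed to $\mathcal V$, equals $\lambda'\mathbb 1$ with

$$\lambda'=K_c\Big(\frac{2v}3\Big)^k\Big(\frac{1+2c_0^2}3\Big)^{d-k}\ge\frac23K_c(6d)^{-k}.$$

The posterior covariance is positive and differs from the prior by an operator of rank at most $n$. Its trace, which is the average posterior variance, is thus at least $\lambda'(b^k-n)$. ∎

Choose the largest $k$ with $\frac13(12k)^{-k}>\varepsilon^2$. For small $\varepsilon$ and $d\ge1/\varepsilon$, part (a) then requires $d^{\Omega(\log(1/\varepsilon)/\log\log(1/\varepsilon))}$ evaluations.

## VI. Analytic benchmarks against arbitrary learners

We now allow any adaptive algorithm that learns about the circuit only through $N$ shots, taken anywhere in parameter space. Each shot equals $\pm\gamma$ and has mean $\mathcal E(z)$.

### A. The VQE ansatz

Let $Q$ be a power of two with $2\le Q\le d/3$. For orthogonal $Q\times Q$ matrices $O_l$, define

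$$C_l=\begin{pmatrix}0&-O_l^T\\O_l&0\end{pmatrix},\qquad\psi=\begin{pmatrix}e_1\\0\end{pmatrix},\qquad\psi'=\begin{pmatrix}0\\e_1\end{pmatrix}.$$

Use one control qubit, $d$ flag qubits and a register of dimension $2Q$. The generators are

$$\hat G_l=|0\rangle\langle0|\otimes Y_l+|1\rangle\langle1|\otimes(-iC_l),$$

where $Y_l$ acts on flag $l$. They are traceless Hermitian involutions, so each is a Pauli string conjugated by a fixed gate.

Take $|\phi_0\rangle=|+\rangle|0\cdots0\rangle|\psi\rangle$ and $\hat H=\frac12\big(|0,0\cdots0,\psi\rangle\langle1,0\cdots0,\psi'|+\text{h.c.}\big)$. Then

$$\mathcal E(z)=\frac12\Big(\prod_l\cos\frac{z_l}2\Big)\langle\psi'|e^{z_dC_d/2}\cdots e^{z_1C_1/2}|\psi\rangle, \tag{13}$$

where $e^{zC_l/2}=\cos(z/2)+C_l\sin(z/2)$.

Choose three consecutive groups $I_1,I_2,I_3$ of size $b=Q\lfloor d/(3Q)\rfloor\ge d/6$. In each of $I_1$ and $I_3$, assign every label $a(l)\in\{1,\dots,Q\}$ equally often, and let $O_l$ be the permutation exchanging $1$ and $a(l)$. In $I_2$, draw the $O_l$ independently from Haar measure on $SO(Q)$. Set the remaining $O_l$ to the identity.

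### B. Number of shots

**Theorem 3.** *There is an absolute constant $c'>0$ such that, for $\varepsilon\le2^{-13}$ and $d\ge\varepsilon^{-2}$, achieving expected mean-square error at most $\varepsilon^2$ on every landscape (1) requires*

$$N\ge c'\gamma^2d/\varepsilon^6.$$

Together with Theorem 1, this shows that the optimal cost is $\Theta(\gamma^2d/\varepsilon^6)$ for $d\ge\varepsilon^{-12}$.

*Proof.* Let $Q$ be the largest power of two not exceeding $2^{-24}\varepsilon^{-2}$. Write $O=(O_l)_{l\in I_2}$, with norms and inner products summed over $I_2$. Thus $\|O\|_F^2=bQ$.

*A surrogate determines $O$.* For $l\in I_1$, $l'\in I_2$ and $l''\in I_3$, the coefficient of $\chi_l\chi_{l'}\chi_{l''}$ in Eq. (13) is $-\eta\,(O_{l'})_{a(l),a(l'')}$, where

$$\eta=\frac{v^{3/2}}{16}\Big(\frac{1+c_0}2\Big)^{d-3},\qquad\eta^2b^3\ge2^{-23}.$$

Each matrix entry occurs $(b/Q)^2$ times. Define $\tilde O$ by averaging the corresponding coefficients of the surrogate and dividing by $-\eta$. The Bessel and Cauchy–Schwarz inequalities give

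$$\mathbb E\|\tilde O-O\|_F^2\le\frac{\varepsilon^2Q^2}{\eta^2b^2}\le\frac{bQ}2.$$

Put $W=\mathbb E\|\tilde O\|_F^2$, which is therefore positive. Expanding the square yields

$$\mathbb E\langle\tilde O,O\rangle\ge\tfrac12(W+bQ/2)\ge\sqrt{WbQ/2}. \tag{14}$$

*One shot carries bounded information.* Let $F$ range over the matrices $e_ae_{a'}^T-e_{a'}e_a^T$ with $a<a'$. They satisfy

$$\sum_FF^2=-(Q-1)\mathbb 1,\qquad\sum_F\langle A,O_lF\rangle^2\le2\|A\|_F^2\quad\text{for every }A.$$

Let $\nabla_{l,F}$ be the derivative along $O_l\mapsto O_le^{\tau F}$ at $\tau=0$. From Eq. (13),

$$\nabla_{l,F}\mathcal E=\frac12\sin\frac{z_l}2\Big(\prod_j\cos\frac{z_j}2\Big)\big\langle O_lF,\ f_2g_1^T-g_2f_1^T\big\rangle.$$

Here $(f_1,f_2)$ and $(g_1,g_2)$ are the unit vectors on the two sides of gate $l$. They do not depend on $F$, and $\|f_2g_1^T-g_2f_1^T\|_F\le1$. Hence

$$\sum_{l,F}(\nabla_{l,F}\mathcal E)^2\le\frac12\sum_l\sin^2\frac{z_l}2\prod_{j\ne l}\cos^2\frac{z_j}2\le\frac12.$$

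The last sum is at most 1 because it is the probability that exactly one of $d$ independent events occurs.

The Fisher information of a shot in direction $(l,F)$ is $(\nabla_{l,F}\mathcal E)^2/(\gamma^2-\mathcal E^2)$, and $|\mathcal E|\le\frac12$. Successive scores are martingale differences. The likelihood $p$ of the entire record therefore satisfies

$$\sum_{l,F}\mathbb E(\nabla_{l,F}\log p)^2\le\frac{2N}{3\gamma^2}. \tag{15}$$

*Combining the bounds.* We integrate by parts, as in the van Trees inequality [18]. Haar invariance, applied to $\langle\tilde O_l,O_lF\rangle p$ for each record, gives

$$(Q-1)\,\mathbb E\langle\tilde O,O\rangle=\sum_{l,F}\mathbb E\big[\langle\tilde O_l,O_lF\rangle\nabla_{l,F}\log p\big]\le\sqrt{\frac{4WN}{3\gamma^2}}.$$

With Eq. (14), this gives $N\ge\frac38\gamma^2bQ(Q-1)^2$. The claim follows from $b\ge d/6$ and $Q>2^{-25}\varepsilon^{-2}$. ∎

### C. The largest patch with polynomial cost

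For a common half-width $s_l=\rho\le1$, Theorem 1 has cost polynomial in $d$ and $1/\varepsilon$ whenever $R^2=d\rho^2=O(\log d)$. This range cannot be extended.

**Theorem 4.** *Let $d\ge64$, $k=\lfloor\frac14\log_2d\rfloor$ and $n=\lfloor R^2/4\rfloor\ge2k$. Achieving error $\varepsilon=1/d$ on every landscape (1) requires $N\ge\frac18(n/k)^k-2$ shots. This is superpolynomial in $d$ if $R^2/\log d\to\infty$.*

*Proof.* Form $n$ disjoint groups of $\lceil3/\rho^2\rceil\le4/\rho^2$ parameters. Let group $j$ rotate qubit $j$ about the $y$ axis by the sum $\varphi_j$ of its angles. The inequality $0\le(\sin x)/x\le e^{-x^2/6}$ on $(0,\pi]$ gives $\mathbb E\sin^2\varphi_j\ge(1-e^{-2})/2\ge\frac14$.

Put $T=\binom nk$. For signs $\sigma_S$ indexed by the $k$-subsets of the qubits, set

$$\hat H_\sigma=\frac1{2\sqrt{nT}}\sum_S\sigma_S\prod_{j\in S}X_j.$$

By Hoeffding's inequality and a union bound over the $2^n$ eigenvalues, $\|\hat H_\sigma\|>1$ for at most a fraction $2^{n+1}e^{-2n}\le\frac12$ of the sign vectors. Draw $\sigma$ uniformly from the others.

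The landscape is obtained by replacing $X_j$ with $\sin\varphi_j$. The resulting products are orthogonal, with squared norms at least $4^{-k}$. Estimate each $\sigma_S$ by the sign of the corresponding coefficient of the surrogate. The expected number of mistakes is at most $4^{k+1}nT\varepsilon^2\le T/\sqrt d\le T/8$. Thus there are at most $T/4$ mistakes with probability at least $\frac12$.

For a fixed random seed, the algorithm has at most $2^N$ outputs. Each is within Hamming distance $T/4$ of at most $2^Te^{-T/8}$ sign vectors. Therefore $\frac12\le2^{N+1}e^{-T/8}$, and $N\ge T/8-2$. Finally, $T\ge(n/k)^k$. ∎

## VII. Conclusions

The operator structure of a VQE constrains its local landscape far more than the Fourier cutoffs do. Exploiting it reduces the cost of a surrogate from $d^{\Omega(\log(1/\varepsilon)/\log\log(1/\varepsilon))}$ evaluations to a number of shots linear in $d$ and polynomial in $1/\varepsilon$. Both the leading term $d/\varepsilon^6$ and the admissible half-width $\sqrt{\log d/d}$ are optimal.

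These results concern scaling. The constant $C$ produced by our proof is very large, and we have not tested the method numerically. The lower bounds treat the circuit as a black box, and Theorem 3 uses fixed gates between the rotations. Theorem 1 assumes, as in Ref. [1], that each parameter acts in one contiguous block, whereas Ref. [8] also allows parameters to recur elsewhere. Extending the theorem to that case, and finding the optimal cost for $d<\varepsilon^{-12}$, remain open.

## Supplemental Information

### A. A three-index inequality

**Lemma 1.** *Let $a_p,b_q$ be finite families of vectors and $B_r$ a finite family of operators. Put $\mathsf a=\sum_p\|a_p\|^2$, $\mathsf b=\sum_q\|b_q\|^2$ and $\mathsf c=\sum_r\|B_r\|^2$. The matrix $A_{(p,q),r}=\langle a_p|B_r|b_q\rangle$ satisfies $\|A\|_{4/3}\le\sqrt{\mathsf{abc}}$.*

*Proof.* Take singular value decompositions of the matrices with columns $a_p$ and $b_q$. Up to an isometry acting on the row index, $A$ becomes

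$$A'_{(i,j),r}=\sqrt{\alpha_i\beta_j}\,\langle e_i|B_r|f_j\rangle,$$

where $(e_i)$ and $(f_j)$ are orthonormal families, $\sum_i\alpha_i=\mathsf a$ and $\sum_j\beta_j=\mathsf b$. Set $g_{ij}=\sum_r|\langle e_i|B_r|f_j\rangle|^2$. Every row and column sum of $g$ is at most $\mathsf c$.

By concavity, $\operatorname{Tr}P^{2/3}\le\sum_iP_{ii}^{2/3}$ for $P\ge0$. Apply this to $P=A'A'^\dagger$ and use Hölder's inequality:

$$\|A\|_{4/3}^{4/3}\le\sum_{ij}(\alpha_i\beta_j)^{1/3}(\alpha_ig_{ij})^{1/3}(\beta_jg_{ij})^{1/3}\le(\mathsf{ab})^{1/3}(\mathsf{ac})^{1/3}(\mathsf{bc})^{1/3}.\qquad∎$$

### B. Proof of Proposition 1

Macaev's theorem has the following consequence. Label the rows and columns of a matrix by integers, and keep only the entries whose row label is smaller than their column label. This increases $\|\cdot\|_{4/3}$ by at most a factor $c$. Indeed, sort the rows and columns together by label, with columns first in a tie, and pad with zeros to obtain a square matrix.

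*Reduction to operator products.* Define

$$V_l=U_l(0)\cdots U_1(0),\qquad A_{l,n}=2^nV_l^\dagger U_l^{(n)}(0)V_{l-1},\qquad H'=V_d^\dagger\hat HV_d,$$

with $V_0=\mathbb 1$ and all arguments in the variables $z$. These operators have norm at most 1, and $A_{l,0}=\mathbb 1$. For a multi-index $\alpha$, put $\phi_\alpha=A_{d,\alpha_d}\cdots A_{1,\alpha_1}\phi_0$. The Leibniz rule gives the convex combination

$$\partial^\alpha\mathcal E(0)=\sum_{\alpha'+\alpha''=\alpha}2^{-|\alpha|}\binom\alpha{\alpha'}\langle\phi_{\alpha'}|H'|\phi_{\alpha''}\rangle. \tag{S1}$$

Expand the average in Eq. (5) in a Taylor series. This introduces a multi-index $\beta$, supported away from $\mathbf l$, with coefficient $\xi_\beta=\prod_l\nu_{l,\beta_l}s_l^{\beta_l}/\beta_l!$. By Eq. (S1), $X_{\mathbf n}$ is the sum over $\beta$ of $\xi_\beta$ times a convex combination of tensors

$$Y(\mathbf l)=\Big(\prod_js_{l_j}^{n_j}\Big)\big\langle\phi_{\beta'+\sum_jn_j'e_{l_j}}\big|H'\big|\phi_{\beta''+\sum_jn_j''e_{l_j}}\big\rangle. \tag{S2}$$

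Here $\beta=\beta'+\beta''$ and $n_j=n_j'+n_j''$. We set $Y=0$ unless $\mathbf l$ is strictly increasing and avoids $\operatorname{supp}\beta$. The convex weights do not depend on $\mathbf l$.

Fix the position $i$ defining the unfolding. The support of $\beta$ cuts $\{1,\dots,d\}$ into at most $|\operatorname{supp}\beta|+1\le2^{|\operatorname{supp}\beta|}$ intervals. Split $Y$ into pieces according to the interval $I$ containing $l_i$. Since $\nu_{l,1}=0$,

$$\sum_\beta|\xi_\beta|\,2^{|\operatorname{supp}\beta|}\le\prod_l\Big(1+2\sum_{n\ge2}\frac{s_l^n}{n!}\Big)\le e^{2R^2}\le Z^{1/2}.$$

By the triangle inequality, it suffices to bound the unfolding of each piece by $c^2Z^{3/2}t^{-k/2}$.

Call an operator in Eq. (S2) *early* if it belongs to some $l_j$ with $j\le i$, or to a site of $\beta$ before $I$. Call the others *late*. Whenever the entry is nonzero, all early operators act before all late ones.

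*The first $i$ indices against the rest.* Define the tuples

$$p=(l_j:j\le i,\ n_j'\ge1),\qquad q=(l_j:j\le i,\ n_j''\ge1),\qquad r=(l_{i+1},\dots,l_k).$$

Let $a_p$ and $b_q$ be the early bra and ket products applied to $\phi_0$, multiplied by $\sqrt{w(p)}$ and $\sqrt{w(q)}$. Let $B_r$ be $H'$ sandwiched between the late products, multiplied by $\sqrt{w(r)}$. Only strictly increasing tuples avoiding $\operatorname{supp}\beta$ are included.

The three tuple lengths sum to at least $k$. Lemma 1 and Eq. (8) therefore bound the norm of $\langle a_p|B_r|b_q\rangle$ by $Z^{3/2}t^{-k/2}$.

The pair $(p,q)$ determines $(l_1,\dots,l_i)$. We recover the desired unfolding by selecting distinct rows, multiplying rows and columns by the unused powers of $s_l\le1$, and imposing $l_i<l_{i+1}$. Only the last operation can increase the norm, and it costs a factor $c$.

*Index $i$ against the rest, with $n_i=1$.* Suppose $A_{l_i,1}$ occurs in the ket; the other case follows by complex conjugation. Take $r=l_i\in I$ and $B_r=s_rA_{r,1}$.

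Let $b_q$ be the part of the ket preceding this operator, multiplied by $\sqrt{w(q)}$, where $q=(l_j:j<i,\ n_j''\ge1)$. Let $a_p$ absorb the bra, $H'$ and the late ket operators, multiplied by $\sqrt{w(p)}$, where $p=(l_j:j>i\text{ or }n_j'\ge1)$.

Again the tuple lengths sum to at least $k$, and $(p,q)$ determines all indices other than $l_i$. The preceding argument applies with the two constraints $l_{i-1}<l_i<l_{i+1}$, which cost at most $c^2$.

*Index $i$ against the rest, with $n_i\ge2$.* Here we bound $X_{\mathbf n}$ directly. By Eqs. (5) and (8), row $l$ has Euclidean norm at most $s_l^2(Zt^{1-k})^{1/2}$. The triangle inequality over rows, together with $t^{1/2}R^2\le Z$, gives the bound $Z^{3/2}t^{-k/2}\le\Lambda_k$. ∎

### C. Sampling noisy columns

The following lemma adapts the argument of Ref. [12] to unbiased noisy observations.

**Lemma 2.** *Let $A$ be a real matrix and $\pi$ a distribution whose support includes all its nonzero columns. Draw $m$ independent indices $r\sim\pi$, with independent estimates $\hat A_r$ satisfying $\mathbb E[\hat A_r|r]=A_r$ and $\mathbb E[\|\hat A_r\|^2|r]\le\Lambda^2\pi(r)$. If $\|A\|_{4/3}\le\Lambda$, the projection $\Pi$ onto the span of the estimates satisfies*

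$$\mathbb E\|(1-\Pi)A\|_F^2\le\Lambda^2m^{-1/3}.$$

*Proof.* Let $f_j$ be a unit right singular vector, with singular value $\sigma_j$. The sample average of $f_j(r)\hat A_r/\pi(r)$ lies in the span. It has mean $Af_j$ and total variance at most $\Lambda^2/m$. Hence

$$\mathbb E\|(1-\Pi)Af_j\|^2\le\min(\sigma_j^2,\Lambda^2/m)\le\sigma_j^{4/3}(\Lambda^2/m)^{1/3}.$$

Sum over $j$. ∎

### D. Proof of Proposition 2

Step 1 uses at most $kmd$ probes, and steps 2 and 3 together use at most $kmD$.

In step 1, Eqs. (7) and (8) bound the second moment of the estimate of column $r$ by $2R^2w(r)\le2Z^2t^{-k}\pi_{k-1}(r)$. Proposition 1 and Lemma 2 give

$$\mathbb E\|(1-\Pi_{\mathcal P_i})X\|_F^2\le\Lambda_k^2m^{-1/3}. \tag{S3}$$

Here and below, projections act as the identity on the remaining indices.

In step 2, condition on $\mathcal K_i$ and $r$. The vector (9) is unbiased for column $r$ of $\Pi_{\mathcal K_i}X$. Since $\sum_p\|\Pi_{\mathcal K_i}e_p\|^2=\dim\mathcal K_i\le D$, the average of $D$ copies has variance at most $2Zt^{-i}w(r)$. Its mean has squared norm at most $Zt^{-i}w(r)$. Its second moment is therefore at most

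$$3Z^2t^{-k}\pi_{k-i}(r)\le\Lambda_k^2\,\pi_{k-i}(r).$$

Projection does not increase $\|\cdot\|_{4/3}$, so Lemma 2 gives

$$\mathbb E\|(\Pi_{\mathcal K_i}-\Pi_{\mathcal L_i})X\|_F^2\le\Lambda_k^2m^{-1/3}. \tag{S4}$$

The same variance calculation in step 3 gives

$$\mathbb E\|\tilde X-\Pi_{\mathcal K_k}X\|_F^2\le2Zt^{-k}/m\le\Lambda_k^2m^{-1/3}. \tag{S5}$$

The projections are nested:

$$1\ge\Pi_{\mathcal K_1}\ge\Pi_{\mathcal L_1}\ge\Pi_{\mathcal K_2}\ge\dots\ge\Pi_{\mathcal K_k}.$$

Their successive differences are orthogonal, and $\Pi_{\mathcal L_{i-1}}-\Pi_{\mathcal K_i}=\Pi_{\mathcal L_{i-1}}\otimes(1-\Pi_{\mathcal P_i})$. Since $\tilde X\in\mathcal K_k$, the squared error is at most the sum of $k$ terms (S3), $k-1$ terms (S4) and one term (S5). ∎

### E. Proof of Theorem 1

*From coefficients to energies.* For any tensor $\Delta$ supported on strictly increasing tuples,

$$\Big\|\sum_{\mathbf l}\Delta(\mathbf l)\prod_ih_{l_i,n_i}\Big\|_\mu\le2^{k+|\mathbf n|}\|\Delta\|_F. \tag{S6}$$

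To prove this, fix $u$ and write $h_{l,n}(u_l+y_l)=\bar h_{l,n}+\zeta_{l,n}$, where $\zeta_{l,n}$ has mean zero. Then

$$|\bar h_{l,n}|\le(1+|u_l|)^n-1\le2^n|u_l|,\qquad\mathbb E\zeta_{l,n}^2\le4^n.$$

Expand the product into $2^k$ terms. In each term, contracting index $i$ with $\bar h_{\cdot,n_i}$ increases the Frobenius norm by at most a factor $2^{n_i}$, because $\|u\|_2\le1$. The remaining products of $\zeta$'s are orthogonal for distinct increasing tuples, and each factor has norm at most $2^{n_i}$. Every term thus has norm at most $2^{|\mathbf n|}\|\Delta\|_F$, uniformly in $u$. This proves Eq. (S6).

*Total error.* Proposition 2 gives

$$\big(\mathbb E\|\tilde X_{\mathbf n}-X_{\mathbf n}\|_F^2\big)^{1/2}\le\sqrt{2k}\,\Lambda_k\,2^{|\mathbf n|/2}m^{-1/6}.$$

This also holds for the discarded tensors, because $\|X_{\mathbf n}\|_F\le\Lambda_k$ and $2^{|\mathbf n|/2}m^{-1/6}>1$ when $|\mathbf n|>\kappa$. Restricting an estimate to increasing tuples can only reduce its error.

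Use Eq. (S6), Minkowski's inequality and $\sum_{n\ge1}2^{3n/2}/n!<16$. Including the error in $\bar{\mathcal E}$, we obtain

$$\big(\mathbb E\|\tilde{\mathcal E}-\mathcal E\|_\mu^2\big)^{1/2}\le\sqrt{\frac2m}+\frac{c^2Z^2}{m^{1/6}}\sum_{k\ge1}\sqrt{2k}\,\Big(\frac{32}{\sqrt t}\Big)^k\le\frac{4c^2Z^2}{m^{1/6}}\le\varepsilon.$$

Here $32/\sqrt t=\frac12$, and the series is less than 3.

*Number of shots.* There are $2^{j-1}$ tuples $\mathbf n$ with $|\mathbf n|=j$, each of length at most $j$. The number of probes, including those for $\bar{\mathcal E}$, is at most

$$m+\sum_{j\ge1}j\,2^{j-1}8^{-j}\big[md+m^2\min(m,d)\big]\le2\big[md+m^2\min(m,d)\big].$$

Each probe costs at most $2\gamma^2$ shots, and $m\le8(4c^2Z^2/\varepsilon)^6$. This proves Eq. (10).

*Classical cost.* Store an orthonormal basis of $\mathcal L_i$ through its coordinates in $\mathcal L_{i-1}\otimes\mathcal P_i$. The coordinates of $\Pi_{\mathcal K_i}e_p$ then follow from $i$ matrix products. The result has the form $\tilde X(\mathbf l)=G_1(l_1)\cdots G_k(l_k)$, with matrices of size at most $m\times m$.

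The ordered sum in Eq. (4) equals $S_k(d)$, where

$$S_i(l)=S_i(l-1)+S_{i-1}(l-1)\,G_i(l)\,h_{l,n_i}(x_l),$$

with $S_0(l)=1$ and $S_i(0)=0$ for $i\ge1$. There are fewer than $2^\kappa\le m$ tensors, so the total work is polynomial in $d$, $m$ and $\gamma$. ∎
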